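\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\BDiff}{BDiff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fr}{\mathrm{fr}}

\title{Three-convex spheres and configuration space integrals}
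\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed hypersurface in $\bR^{n+1}$ is $k$-convex if the sum of any $k$ of its principal curvatures is positive. Buzano, Haslhofer and Hershkovits conjectured that the space of $2$-convex embedded $n$-spheres is contractible. We prove that the space of $k$-convex embedded $n$-spheres is not contractible for any $n\geq 4$ and $3\leq k\leq n$. This includes the space of mean convex spheres. We bound its rational homotopy groups from below by the homology of trivalent graphs, and we show that it is not homotopy equivalent to a finite-dimensional complex. The main step is to realize every trivalent graph class with at least four vertices, for $n$ of either parity, on the boundary of a family of $(n+1)$-disks whose handles have index at most two.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM_n=\Emb(S^n,\bR^{n+1})/\Diff(S^n)$ be the space of smoothly embedded $n$-spheres in $\bR^{n+1}$. It is contractible for $n=1$ by Smale \cite{Smale} and for $n=2$ by Hatcher \cite{Hatcher}. For $n\geq4$ it is a classifying space for concordances of the $n$-disk, and its topology is very rich. One would like to know which curvature conditions remove this topology.

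Let $\lambda_1\leq\dots\leq\lambda_n$ be the principal curvatures of a closed embedded hypersurface, with the sign that makes them positive on a round sphere. The hypersurface is \emph{$k$-convex} if $\lambda_1+\dots+\lambda_k>0$ everywhere. The $k$-convex spheres form an open subset $\cM_n^k$ of $\cM_n$, and the filtration
\[
\cM_n^1\subset\cM_n^2\subset\dots\subset\cM_n^n\subset\cM_n
\]
runs from the convex spheres to the mean convex ones.

\begin{Question}\label{ques}
For which $n$ and $k$ is $\cM_n^k$ contractible?
\end{Question}

The space $\cM_n^1$ is contractible for elementary reasons. Huisken and Sinestrari \cite{HS} classified $2$-convex hypersurfaces by mean curvature flow with surgery. Buzano, Haslhofer and Hershkovits \cite{BHH} then raised the problem of finding curvature conditions under which the space of spheres is trivial. They conjectured that $\cM_n^2$ is contractible for every $n$, and they proved that it is path-connected. We are not aware of a published result on the homotopy groups of $\cM_n^k$ for $k\geq3$.

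We answer Question \ref{ques} for all $k\geq3$ and $n\geq4$. Let $\cA_j$ be the real vector space spanned by connected trivalent graphs with $2j$ vertices, modulo the IHX relation. Its signs depend on the parity of $n$. For $j\geq2$, Kontsevich's configuration space integrals \cite{Kon} give a homomorphism
\[
\zeta_j:\pi_{j(n-3)}(\BDiff_\partial(D^n))\to\cA_j .
\]
There is also a natural map $\rho:\cM_n\to\BDiff_\partial(D^n)$, which removes a small disk from each sphere. Both are recalled in Section \ref{sec:prelim}.

\begin{Theorem}\label{thm:main}
Let $n\geq4$, $3\leq k\leq n$ and $j\geq2$. With the round sphere as base point, the composition
\[
\pi_{j(n-3)}(\cM_n^k)\otimes\bR\xrightarrow{\ \rho_*\ }\pi_{j(n-3)}(\BDiff_\partial(D^n))\otimes\bR\xrightarrow{\ \zeta_j\ }\cA_j
\]
is surjective.
\end{Theorem}

For $n$ of either parity, $\cA_2$ is one-dimensional and is generated by the complete graph on four vertices. For odd $n$, the weight system of $\mathfrak{so}(3)$ shows that $\cA_j\neq0$ for every $j$. See \cite{Wa09II,Wa18} for more on these spaces.

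\begin{Corollary}\label{cor:main}
Let $n\geq4$ and $3\leq k\leq n$.
\begin{enumerate}
\item $\dim(\pi_{j(n-3)}(\cM_n^k)\otimes\bQ)\geq\dim\cA_j$ for all $j\geq2$. In particular, $\pi_{2n-6}(\cM_n^k)$ is infinite and $\cM_n^k$ is not contractible.
\item If $n$ is odd, then $\cM_n^k$ has infinitely many nonzero rational homotopy groups.
\item The image of $H_*(\cM_n^k;\bQ)$ in $H_*(\BDiff_\partial(D^n);\bQ)$ contains a free graded-commutative algebra with $\dim\cA_j$ generators in degree $j(n-3)$ for each $j\geq2$. Hence $\cM_n^k$ is not homotopy equivalent to a finite-dimensional CW complex.
\end{enumerate}
\end{Corollary}

So in every dimension $n\geq4$, the conjecture of \cite{BHH} becomes false when $2$-convexity is replaced by the next condition in the filtration. For example, there is a family of $3$-convex $4$-spheres in $\bR^5$, parametrized by $S^2$, which cannot be contracted even through arbitrary embedded spheres.

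A domain with $k$-convex boundary has a handle decomposition with indices less than $k$ \cite{Sha86}. Conversely, such handles can be attached without losing $k$-convexity. This goes back to Lawson and Michelsohn \cite{LM} for mean convexity and to Sha \cite{Sha87} for general $k$. We prove the version for families that we need in Section \ref{sec:convex}. It reduces Theorem \ref{thm:main} to the following statement about disk bundles. Write $S^n=D^n\cup D_-$ for the decomposition into hemispheres.

\begin{Theorem}\label{thm:bundle}
Let $n\geq4$ and $j\geq2$, and let $\Gamma$ be a connected trivalent graph with $2j$ vertices and no loops. There is a smooth $D^{n+1}$-bundle $\Omega\to S^{j(n-3)}$, trivialized near $D_-$, with the following properties.
\begin{enumerate}
\item $\Omega$ is obtained from the product bundle with fiber $S^1\times D^n$ by attaching one $2$-handle to each fiber, along a smooth family of framed circles. Over the base point this is the standard decomposition of $D^{n+1}$.
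\item The value of $\zeta_j$ on the $D^n$-bundle $\partial\Omega-\Int D_-$ is $c\,[\Gamma]$ for some $c\neq0$.
\end{enumerate}
\end{Theorem}

\begin{remark}
The surjectivity of $\zeta_j\otimes\bR$ is due to Watanabe \cite{Wa09II,Wa18,Wa21}, and we use his graph surgery. For even $n$, Theorem \ref{thm:bundle} is a result of Botvinnik and Watanabe \cite{BW}, who apply it to metrics of positive scalar curvature. For odd $n$ their handles have indices $\frac{n-1}{2}$ and $\frac{n+1}{2}$, which would only give Theorem \ref{thm:main} for $k\geq\frac{n+3}{2}$. We give one proof for both parities, and it does not use these results. Our computation of $\zeta_j$ follows the localization method of Kuperberg--Thurston \cite{KT} and Lescop \cite{Lescop}, which Watanabe extended to higher dimensions. The Brunnian property of the surgery gives a short proof of its main technical step.
\end{remark}

\begin{remark}
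Among the pairs $(n,k)$ with $k\geq3$, only $(3,3)$ is left open. This is the case of mean convex spheres in $\bR^4$. Our invariant cannot detect anything there, because $\Diff_\partial(D^3)$ is contractible \cite{Hatcher}. We prove nothing about the case $k=2$ or about the number of components of $\cM_n^k$.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:sketch} outlines the proof. Section \ref{sec:prelim} collects facts about Kontsevich's classes and about $\cM_n$. We construct the bundles in Section \ref{sec:bundles} and compute their invariants in Section \ref{sec:integral}, which completes the proof of Theorem \ref{thm:bundle}. Section \ref{sec:convex} treats $k$-convex handles in families. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:proofs}.

\section{Sketch of the argument}\label{sec:sketch}

For each edge of $\Gamma$ we place a Hopf link $S^1\sqcup S^{n-2}$ in $\bR^n$, and we give one component to each end of the edge. The three spheres that belong to a vertex $v$ are called its leaves. We join them and thicken them to a handlebody $V_v$. Then we replace $V_v$ by a family of manifolds with the same boundary, in which an arc is dragged along a Whitehead product. This family becomes trivial when any one of the three leaves is capped off by a handle. Doing this at all vertices gives a bundle over a product of spheres.

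The capping property is used three times. First, if the surgery at one vertex is omitted, then its neighbors have capped leaves and can be omitted too. This spreads through the graph, and it shows that our homology class is primitive, hence spherical. Second, surgery on an unknotted $(n-2)$-sphere caps off one leaf and makes the whole bundle trivial. Reversing this surgery exhibits our bundle as the result of surgery on a family of circles in $S^1\times S^{n-1}$, so only a $2$-handle has to move. Third, the obstruction to choosing a propagator that is standard outside $V_v$ involves at most two leaves at a time. It vanishes because we can cap off the third.

With such propagators, the configuration space integral is concentrated on configurations with one point in each $V_v$. There it becomes a cup product, and its value is $\pm[\Gamma]$.

Finally, we embed the resulting family of $(n+1)$-disks in $\bR^{n+1}$ and make the handles thin. A thin $2$-handle has large positive curvature in all but two directions, so its boundary is $3$-convex. The corner at its foot can be rounded without losing this property.

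\section{Preliminaries}\label{sec:prelim}

Throughout, $n\geq4$ and $I=[0,1]$. Homology and cohomology have real coefficients unless stated otherwise, and corners are rounded when necessary. A \emph{framed bundle} is a smooth bundle of compact $n$-manifolds with a trivialization near the boundary and a framing of the vertical tangent bundle, which is constant near the boundary. It is \emph{trivial} if it is isomorphic to the product bundle and the framing is homotopic to the product framing, both relative to the boundary. Framed bundles with fiber $M$ are classified by $\BDiff^{\fr}_\partial(M)$.

\subsection{Kontsevich's characteristic classes}
We consider connected trivalent graphs without loops. Multiple edges are allowed. For even $n$, an orientation is an ordering of the edges. For odd $n$, it is an ordering of the vertices together with a direction on each edge. A transposition, or the reversal of an edge when $n$ is odd, changes the sign of the orientation. The space $\cA_j$ is spanned by the oriented graphs with $2j$ vertices, modulo this sign rule and the IHX relation, in which graphs with loops count as zero.

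Let $E\to B$ be a framed $D^n$-bundle, extended trivially to an $\bR^n$-bundle. Let $C_m(E)$ be the fiberwise Fulton--MacPherson compactification of the space of $m$ distinct points, and let $\partial^vC_2(E)$ be the union of the boundaries of the fibers of $C_2(E)$. The framing and the trivialization at infinity give a map
\[
G:\partial^vC_2(E)\to S^{n-1},
\]
which records the limiting direction from the first point to the second. On the face where only one point goes to infinity, $G$ depends only on the direction in which that point escapes.

A \emph{propagator} is a closed $(n-1)$-form $\omega$ on $C_2(E)$ that restricts to $G^*\mathrm{vol}$ on $\partial^vC_2(E)$ and is multiplied by $(-1)^n$ when the two points are exchanged. Here $\mathrm{vol}$ is the invariant volume form of total volume one. The cohomology of a fiber of $C_2(E)$ relative to its boundary lies in degrees $n+1$ and $2n$. Therefore propagators exist, and two of them differ by $d\eta$ with $\eta$ vanishing on $\partial^vC_2(E)$. On $\bR^n$ itself we have the standard propagator $\omega_\emptyset$, the pullback of $\mathrm{vol}$ by $(y-x)/|y-x|$.

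\begin{Theorem}[Kontsevich \cite{Kon}; see \cite{Wa09I,Wa21} for detailed proofs]\label{thm:kon}
There is a class $\zeta_j\in H^{j(n-3)}(\BDiff^{\fr}_\partial(D^n);\cA_j)$ with the following property. If $E$ is a framed $D^n$-bundle over a closed oriented manifold of dimension $j(n-3)$ and $\omega$ is any propagator, then the value of $\zeta_j$ on $E$ is
\begin{equation}\label{eq:zeta}
\zeta_j(E)=\sum_{\Gamma'}\frac{[\Gamma']}{|\Aut\Gamma'|}\int_{C_{2j}(E)}\bigwedge_{e}\omega_e .
\end{equation}
The sum is over the isomorphism classes of graphs with $2j$ vertices. The points are labeled by the vertices of $\Gamma'$, and $\omega_e$ is $\omega$ evaluated on the two ends of the edge $e$.
\end{Theorem}

Each summand is independent of the orientation chosen on $\Gamma'$. The homotopy fiber of $\BDiff^{\fr}_\partial(D^n)\to\BDiff_\partial(D^n)$ is $\Omega^nSO(n)$. For $j\geq2$, the groups $\pi_i(SO(n))$ with $i\geq j(n-3)+n-1$ are finite. So the two classifying spaces have the same rational homotopy group in degree $j(n-3)$, and this defines the homomorphism $\zeta_j$ of the introduction.

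\subsection{Spherical homology classes}
If $M=I\times P$, then stacking in the $I$-direction makes the base components of $\BDiff_\partial(M)$ and $\BDiff^{\fr}_\partial(M)$ homotopy associative H-spaces. In the framed case we first deform the framing to be independent of the $I$-coordinate. For $M=D^n$ the product is homotopy commutative.

\begin{Theorem}[{Milnor--Moore \cite[Appendix]{MM}}]\label{thm:MM}
For a path-connected homotopy associative H-space $T$, the Hurewicz map identifies $\pi_*(T)\otimes\bQ$ with the primitive elements of $H_*(T;\bQ)$. If $T$ is homotopy commutative, then $H_*(T;\bQ)$ is the free graded-commutative algebra on $\pi_*(T)\otimes\bQ$.
\end{Theorem}

\subsection{Embedded spheres and concordances}
Let $\cC$ be the group of diffeomorphisms of $D^{n+1}$ that are the identity near $D_-$. Let $\cE$ be the space of embeddings $D^{n+1}\to\bR^{n+1}$ that agree with the inclusion near $D_-$. The following fact is standard; compare the appendix of \cite{Hatcher}.

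\begin{Lemma}\label{lem:BC}
The space $\cE$ is weakly contractible. Taking the boundary of the image gives a weak equivalence $B\cC\simeq\cE/\cC\to\cM_n$.
\end{Lemma}

\begin{proof}
Restricting embeddings of $D^{n+1}$ to a half-ball around $D_-$ is a fibration. It is also a weak equivalence, since both spaces are equivalent to $O(n+1)$. This gives the first assertion.

Since $n\geq4$, every embedded $n$-sphere bounds a smooth disk \cite[\S9]{Milnor}. Hence
\[
\cM_n=\Emb^+(D^{n+1},\bR^{n+1})/\Diff^+(D^{n+1}).
\]
Restriction to a neighborhood of $D_-$ shows that $\Diff^+(D^{n+1})\simeq SO(n+1)\times\cC$. The inclusion of this group into $\Emb^+(D^{n+1},\bR^{n+1})$ is an equivalence on $SO(n+1)$, and on $\cC$ it factors through $\cE$. So the boundary map identifies $\pi_i(\cM_n)$ with $\pi_{i-1}(\cC)$, as it does for $\cE/\cC$.
\end{proof}

We define $\rho:\cM_n\simeq B\cC\to\BDiff_\partial(D^n)$ by restricting diffeomorphisms to the upper hemisphere. Thus a $D^{n+1}$-bundle $\Omega\to B$ that is trivialized near $D_-$ embeds fiberwise in $\bR^{n+1}$. The composition of the resulting map $B\to\cM_n$ with $\rho$ classifies $\partial\Omega-\Int D_-$.

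\section{Construction of the bundles}\label{sec:bundles}

\subsection{The bundle at a vertex}
Let $p_1,\dots,p_r\in\{1,n-2\}$. In $D^{n-1}$, choose a trivial link of properly embedded disks of dimensions $n-2-p_i$. Let $P(p_1,\dots,p_r)$ be the complement of their open tubular neighborhoods. Put
\[
V(p_1,\dots,p_r)=I\times P(p_1,\dots,p_r)\ \subset\ Q=I\times D^{n-1}.
\]
Then $V=V(p_1,\dots,p_r)$ is a boundary connected sum of the manifolds $S^{p_i}\times D^{n-p_i}$. We call the meridian sphere $\ell_i\subset\partial V$ of the $i$-th disk the $i$-th \emph{leaf}. It has dimension $p_i$. The product of $I$ with the $i$-th tubular neighborhood is a handle $H_i$ attached along $\ell_i$, which we call its \emph{cap}. Thus $Q=V\cup H_1\cup\dots\cup H_r$.

We need two cases with three leaves, each with its own parameter sphere $B=S^a$:
\[
\begin{array}{lll}
\text{Type I:}&(p_1,p_2,p_3)=(n-2,1,1),&a=0,\\
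\text{Type II:}&(p_1,p_2,p_3)=(n-2,1,n-2),&a=n-3.
\end{array}
\]
In both cases $a=p_2+p_3-2$. The two points of $S^0$ have opposite orientations.

For a bundle $\widetilde V\to B$ with boundary $B\times\partial V$, let $\widehat V$ be the result of collapsing $B\times\{x\}$ to a point for each $x\in\partial V$. Equivalently,
\[
\widehat V=\widetilde V\cup(D^{a+1}\times\partial V).
\]
This is a closed oriented manifold of dimension $n+a$ that contains $\partial V$. We choose its smooth structure so that the collar coordinate of $V$ becomes $|z|^2$ on $D^{a+1}$. Then a form on $\widetilde V$ that is pulled back from $V$ near the boundary defines a smooth form on $\widehat V$.

\begin{Lemma}\label{lem:vertex}
Let $V$ be of Type I or II, and give $Q$ any positively oriented framing. There is a framed bundle $\widetilde V\to B$, with fibers $V_b$ and with fiber $V$ over the base point, that has the following properties.
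\begin{enumerate}
\item For each $i$, the framed bundle $\widetilde V\cup(B\times H_i)$ is trivial.
\item Below degree $n-1$, the cohomology $H^*(\widetilde V,\partial\widetilde V)$ is concentrated in degree $2$, where it is detected on the fibers. The kernel of $H_1(\partial V)\to H_1(V_b)$ does not depend on $b$.
\item There are classes $\alpha_i\in H^{p_i}(\widehat V)$ dual to the leaves $\ell_i$, and
\[
\int_{\widehat V}\alpha_1\alpha_2\alpha_3=\pm1 .
\]
In degrees strictly between $0$ and $n-1$, the cohomology of $\widehat V$ is spanned by $\alpha_1,\alpha_2,\alpha_3$, together with $\alpha_2\alpha_3$ in Type I.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $P'=P(p_2,p_3)\simeq S^{p_2}\vee S^{p_3}$. We may assume that $V\cup H_1=I\times P'$ and $H_1=I\times\{|y|\leq\epsilon\}$, with $\epsilon$ small. The Whitehead product of the two spheres is adjoint to a based family of smooth loops $\gamma_b:I\to\Int P'$, where $b\in B$. We take each loop to be equal to $0$ near $\partial I$. In Type I the family consists of the constant loop and a commutator. Define
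\[
V_b=\{(t,y)\in I\times P'\mid |y-\gamma_b(t)|\geq\epsilon\}.
\]
We trivialize a neighborhood of the boundary by the identity near $\partial(I\times P')$, and by $e_b(t,y)=(t,y+\gamma_b(t))$ near the tube. Let $\chi$ be a bump function that equals $1$ near $\{|y|\leq\epsilon\}$ and is supported in $\{|y|<2\epsilon\}$. The frame
\begin{equation}\label{eq:frame}
\partial_t+\chi(y-\gamma_b(t))\,\gamma_b'(t),\quad\partial_{y_1},\ \dots,\ \partial_{y_{n-1}}
\end{equation}
is standard in these trivializations.

Suppose first that $Q$ has the standard framing. Attaching $H_2$ or $H_3$ kills one sphere of the wedge. The family $\gamma$ then becomes null-homotopic, and applying the construction to a null-homotopy proves (1). After attaching $H_1$, the map $\mathrm{id}\cup e_b$ identifies the fiber with $I\times P'$, and scaling $\chi$ to zero straightens the frame.

Any other framing of $Q$ differs from the standard one by a map $g:Q\to GL_n^+(\bR)$. Choose a map $q:\widetilde V\to Q$ that is the inclusion near the boundary and over the base point, and multiply the frame (\ref{eq:frame}) by $g\circ q$. Since $Q$ is convex, any two maps to $Q$ that agree near the boundary are homotopic relative to it. So (1) still holds.

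For (2), note that $V_b$ is the complement of an arc in $I\times P'$, so its homology lies in degrees $0$, $1$ and $n-2$. Hence $H^*(V_b,\partial V_b)$ lies in degrees $2$, $n-1$ and $n$, and the first claim follows from the Serre spectral sequence. Moreover, $H_1(V_b)=H_1(P')$. The map $H_1(\partial V)\to H_1(P')$ depends on $b$ only through the homology class of $\gamma_b$, which is zero.

For (3), extend $\gamma$ by zero to a map $\partial(D^{a+1}\times I)\to P'$. Its graph is a sphere in the boundary of $D^{a+1}\times I\times P'$, framed by translations. Attach an $(a+2)$-handle along this sphere and call the result $Y$. Comparing the pieces shows that $\partial Y=\widehat V$ and that $\ell_1$ bounds a cocore of the handle. The attaching map is the Whitehead product up to sign, so $Y\simeq S^{p_2}\times S^{p_3}$. Let $\alpha_2$ and $\alpha_3$ be the generators of its cohomology ring.

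By Lefschetz duality, $H^*(Y,\partial Y)$ is a free $H^*(Y)$-module on one generator $u$ of degree $n-1$, dual to the top homology class of $S^{p_2}\times S^{p_3}$. We claim that $u$ maps to zero in $H^{n-1}(Y)$. In Type I this group vanishes. In Type II the image of $u$ is given by the self-intersection number of the top class. We may compute this number after enlarging $P'$ to $D^{n-1}$. This turns $Y$ into $S^{n-1}\times D^{n-1}$, so the number is zero.

It follows that $u=\delta\alpha_1$ for some $\alpha_1\in H^{n-2}(\widehat V)$, and that
\[
H^*(\widehat V)=H^*(Y)\oplus\alpha_1H^*(Y).
\]
We have $\alpha_1(\ell_1)=\pm1$, and we adjust $\alpha_1$ by a sign and by a class from $Y$ to make it dual to the leaves. Finally,
\[
\int_{\widehat V}\alpha_1\alpha_2\alpha_3=\pm\int_Yu\,\alpha_2\alpha_3=\pm1.\qedhere
\]
\end{proof}

\subsection{Surgery along a graph}
Let $\Gamma$ be as in Theorem \ref{thm:bundle}, with vertex set $\cV$. Direct the edges so that there is no source and no sink. To do so, join all vertices to one new vertex and follow an Euler circuit. Also fix an edge $e_0$ such that $\Gamma-e_0$ is connected. Let it run from $v_1$ to $v_0$.

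Choose disjoint balls $U_e\subset\Int D^n$, one for each edge, and a Hopf link $S^1\sqcup S^{n-2}$ in each of them. Assign the circle to the tail of $e$ and the $(n-2)$-sphere to its head. Thicken the two components to disjoint copies of $V(1)$ and $V(n-2)$, and thicken their standard spanning disks to caps. Join the three pieces that belong to each vertex by a thin tripod, keeping the tripods disjoint from each other and from the caps. For each vertex $v$ we get an orientation-preserving embedding of a ball $Q_v$ in $D^n$, containing a handlebody $V_v$ of Type I or II. There are $j$ vertices of each type, and the following properties hold.
\begin{itemize}
\item The $V_v$ are disjoint.
\item Leaves of different vertices have linking number $\pm1$ if they belong to the same edge, and $0$ otherwise.
\item If $e$ joins $v$ and $w$, the cap of $V_v$ at $e$ meets no $V_u$ with $u\neq v,w$.
\end{itemize}

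We also arrange that one ball $U\subset\Int D^n$, disjoint from $U_{e_0}$, contains everything except $U_{e_0}$ and the two tripod legs that lead to it. Each of these legs crosses $\partial U$ once. Then
\[
Z=U\cup V_{v_0}\cup V_{v_1}\cong V(n-2,1)
\]
contains all the $V_v$. Let $H$ be the cap of $V_{v_0}$ at $e_0$. Attaching $H$ to $Z$ abstractly gives a manifold
\[
N=Z\cup H\cong V(1).
\]
Both $Z$ and $N$ are products with an interval.

Give each $Q_v$ the framing induced from $\bR^n$, and let $\widetilde V_v\to B_v$ be the bundle of Lemma \ref{lem:vertex}. For $S\subset\cV$, replace $V_v$ by $\widetilde V_v$ for every $v\in S$. Doing this inside $Z$, $N$ and $\bR^n$ gives bundles $Z_S$, $N_S$ and $E_S$ over $B_S=\prod_{v\in S}B_v$. We regard $Z_S$ and $E_S$ as framed bundles, and $N_S$ as an unframed bundle trivialized near the boundary.

\begin{Lemma}\label{lem:trivial}
If $S\neq\cV$, then $Z_S$ and $E_S$ are trivial. The bundle $N_\cV$ is trivial.
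\end{Lemma}

\begin{proof}
Let $S$ be a nonempty proper subset. Since $\Gamma-e_0$ is connected, some edge $e\neq e_0$ joins a vertex $v\in S$ to a vertex outside $S$. The cap of $V_v$ at $e$ lies in $Z$ and misses $V_u$ for all $u\in S-\{v\}$. By Lemma \ref{lem:vertex}(1), we have $Z_S\cong B_v\times Z_{S-\{v\}}$. So $Z_S$ is trivial by induction, and hence so are $E_S$ and $N_S$. In $N$ the cap $H$ is available as well, so $N_\cV\cong B_{v_0}\times N_{\cV-\{v_0\}}$.
\end{proof}

\subsection{The handle decomposition}
Put $m=j(n-3)$. Let $B^+\cong(S^{n-3})^j$ be the component of $B_\cV$ on which no Type I coordinate is at the base point. By Lemma \ref{lem:trivial}, $Z_\cV$ is trivial over the other components of $B_\cV$. It is also trivial over each subset of $B^+$ obtained by fixing one coordinate at the base point. In particular, all fibers of $E_\cV$ are standard, and
\[
\zeta_j(E_\cV)=\pm\zeta_j(E_\cV|_{B^+}).
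\]

\begin{Proposition}\label{prop:handles}
There is a $D^{n+1}$-bundle $\Omega\to S^m$, trivialized near $D_-$, that satisfies Theorem \ref{thm:bundle}(1) and has
\[
\zeta_j(\partial\Omega-\Int D_-)=c\,\zeta_j(E_\cV)\quad\text{for some }c\neq0.
\]
\end{Proposition}

\begin{proof}
The classifying map $B^+\to\BDiff^{\fr}_\partial(Z)$ lands in the base component and is null-homotopic on every proper subproduct of $B^+$. So the image of $[B^+]$ is primitive. By Theorem \ref{thm:MM}, a nonzero multiple of this class is represented by a framed $Z$-bundle $\widetilde Z\to S^m$. Let $E$ be the $S^n$-bundle obtained by gluing $\widetilde Z$ to the constant complement $S^n-\Int Z$. Then $\zeta_j(E-\Int D_-)$ is a nonzero multiple of $\zeta_j(E_\cV)$.

By Lemma \ref{lem:trivial}, the bundle $\widetilde N=\widetilde Z\cup(S^m\times H)$ represents zero in $H_m(\BDiff_\partial(N);\bQ)$. By Theorem \ref{thm:MM} again, it has finite order in $\pi_m(\BDiff_\partial(N))$. After passing to a further multiple, we may assume that $\widetilde N$ is trivial. Choose a trivialization that is the identity over the base point.

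The cap $H\cong I\times D^{n-1}$ is attached along $I\times S^{n-2}\subset\partial Z$. Thicken this region to the outside of $Z$, and call the result
\[
T=[0,\epsilon]\times I\times S^{n-2}\subset S^n .
\]
It is a tubular neighborhood of an unknotted $(n-2)$-sphere. Since $\pi_{n-2}(SO(2))=0$, its product structure extends to a neighborhood $T'=[0,\epsilon]\times I\times D^{n-1}$ of an unknotted disk in $D^{n+1}$. The closure $X$ of $D^{n+1}-T'$ is diffeomorphic to $S^1\times D^n$, and $T'$ is the standard $2$-handle on $X$. We have
\[
\partial X=(S^n-\Int T)\cup\big(\partial([0,\epsilon]\times I)\times D^{n-1}\big).
\]
This manifold contains $Z\cup(\{0\}\times I\times D^{n-1})$, which is $N$.

The set $T$ lies in the constant part of $E$, so we can perform the same surgery in every fiber of $E$. The result is the bundle $\widetilde W$ obtained from $\partial X$ by replacing $N$ with $\widetilde N$. Our trivialization identifies $\widetilde W$ with $S^m\times\partial X$. It carries the subset $\partial([0,\epsilon]\times I)\times D^{n-1}$ of each fiber to a framed circle in $\partial X-D_-$. Let $\Omega$ be obtained from $S^m\times X$ by attaching $2$-handles along these circles. On the boundary this undoes the surgery, so $\partial\Omega=E$ relative to $D_-$. Over the base point the fiber is $X\cup T'=D^{n+1}$.
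\end{proof}

\section{Computation of the configuration space integral}\label{sec:integral}

\subsection{Construction of propagators}
We say that a point of a fiber is \emph{outside $v$} if it does not lie in $\widetilde V_v$, or if it lies in a thin trivialized collar of $\partial V_v$. We allow ourselves to shrink these collars finitely many times.

\begin{Proposition}\label{prop:propagator}
There are propagators $\omega_S$ on $C_2(E_S)$, for $|S|\leq2$, such that $\omega_\emptyset$ is standard and the following holds for every $v\in S$. On the pairs whose two points are outside $v$, the form $\omega_S$ is the pullback of $\omega_{S-\{v\}}$.
\end{Proposition}

\begin{proof}
We first treat $S=\{v\}$. Let $O=\bR^n-\Int V_v$, and let $C_2(O)\subset C_2(\bR^n)$ be the closure of the set of pairs in $O$. Write $\partial'$ for its intersection with $\partial C_2(\bR^n)$. For any propagator $\omega$ on $C_2(E_{\{v\}})$, the difference $\omega-\omega_\emptyset$ defines a class of degree $n-1$
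\[
\xi\in H^*(B_v\times C_2(O),B_v\times\partial')=H^*(B_v)\otimes H_c^*(O\times O-\Delta).
\]
This class is independent of $\omega$. It suffices to show that $\xi=0$. Indeed, we can then write the difference as $d\eta$ on a neighborhood of $B_v\times C_2(O)$, with $\eta$ vanishing on the vertical boundary. We cut $\eta$ off, subtract $d\eta$ from $\omega$, and average over the exchange of the two points.

For $l=1,2,3$, let $O_l=\bR^n-\Int(V_v\cup H_l)$, a closed subset of $O$. Lemma \ref{lem:vertex}(1) trivializes $E_{\{v\}}$ by an isomorphism that is the identity near $O_l$. Transport $\omega_\emptyset$ by this isomorphism. The homotopy of framings is supported in $\Int(V_v\cup H_l)$, so we can correct the boundary values by an exact form supported on pairs in $\Int(V_v\cup H_l)$. We obtain a propagator that equals $\omega_\emptyset$ on $B_v\times C_2(O_l)$. Therefore $\xi$ restricts to zero on $O_l\times O_l-\Delta$ for each $l$.

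The one-point compactification of $O$ is obtained from the contractible space $S^n-\Int Q_v$ by attaching the three caps, viewed as handles from the other side. It is thus homotopy equivalent to a wedge of three spheres, and $O_l$ corresponds to omitting the $l$-th sphere. Cup products vanish in $H_c^*(O)$, so there is a short exact sequence
\[
0\to H_c^{*-1}(O)\to H_c^*(O\times O-\Delta)\to H_c^*(O)\otimes H_c^*(O)\to0 .
\]
It maps to the corresponding sequence for each $O_l$. A basis element of either outer term involves at most two of the three spheres. So the three restrictions are jointly injective on the outer terms, and hence on the middle term. This proves that $\xi=0$.

Now let $S=\{v,w\}$. The forms $\omega_{\{v\}}$ and $\omega_{\{w\}}$ both equal $\omega_\emptyset$ on the pairs outside $v$ and $w$. They therefore prescribe $\omega_S$ consistently, except in the interior of $\widetilde V_v\times\widetilde V_w$ and of its mirror image. We extend the form over the first of these and define it on the second by symmetry. The obstruction to the extension lies in
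\[
H^n(\widetilde V_v\times\widetilde V_w,\ \partial(\widetilde V_v\times\widetilde V_w)).
\]
By Lemma \ref{lem:vertex}(2), this group is zero for $n\geq5$.

For $n=4$, the obstruction is detected on products $A\times A'$ of relative $2$-cycles in fibers. Its value there is
\begin{equation}\label{eq:obstruction}
\int_{\partial A\times A'}\omega_{\{w\}}+\int_{A\times\partial A'}\omega_{\{v\}} .
\end{equation}
By Lemma \ref{lem:vertex}(2), there are chains $A_0\subset V_v$ and $A_0'\subset V_w$ with the same boundaries as $A$ and $A'$. Apply Stokes' theorem to $A_0\times A'$ in $E_{\{w\}}$ and to $A\times A_0'$ in $E_{\{v\}}$. This shows that (\ref{eq:obstruction}) equals $-\int_{\partial(A_0\times A_0')}\omega_\emptyset$, which is zero.
\end{proof}

These forms assemble to a propagator $\omega$ on $C_2(E_\cV)$. Near a pair $(x,y)$, we use $\omega_S$, where $S$ consists of those $v$ for which $\widetilde V_v$ contains $x$ or $y$.

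\subsection{The value of the integral}

\begin{Proposition}\label{prop:value}
We have $\zeta_j(E_\cV)=\pm[\Gamma]$.
\end{Proposition}

\begin{proof}
Use the propagator $\omega$ in (\ref{eq:zeta}). Divide the configuration space according to which points lie in which $\widetilde V_v$. A piece with no point in $\widetilde V_v$ is a product with $B_v$, and the integrand is pulled back from the other factor. Its integral is zero, by dimension in Type II and by cancellation in Type I. There are $2j$ points and $2j$ handlebodies, so only configurations with exactly one point in each $\widetilde V_v$ contribute.

By Proposition \ref{prop:propagator}, the restriction of $\omega$ to $\widetilde V_v\times\widetilde V_w$ descends to a closed form on $\widehat V_v\times\widehat V_w$. Let $\theta_{vw}$ be its cohomology class. The remaining integrals are cup products of the classes $\theta_{vw}$, evaluated on $\prod_v\widehat V_v$.

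We claim that $\theta_{vw}$ has no K\"unneth component of bidegree $(0,n-1)$. This component is the class of $\omega_{\{w\}}(x,\cdot)$ on $\widehat V_w$, for a point $x\in\partial V_v$. It does not change when $x$ moves to infinity in the complement of $V_w$. At infinity the form vanishes, because $G$ depends only on the direction of $x$. This proves the claim, and the same argument applies to bidegree $(n-1,0)$.

Write $\alpha_{v,e}\in H^*(\widehat V_v)$ for the class dual to the leaf at $e$. On a product of two leaves we have $\omega=\omega_\emptyset$, whose integral is their linking number. Hence Lemma \ref{lem:vertex}(3) gives
\begin{equation}\label{eq:theta}
\theta_{vw}=\sum_{e\text{ joining }v,w}\pm\,\alpha_{v,e}\otimes\alpha_{w,e}+R_{vw},
\end{equation}
where each term of $R_{vw}$ has a factor $\alpha_2\alpha_3$ at a vertex of Type I.

The terms $R_{vw}$ do not contribute. Since $\Gamma'$ is trivalent, each $\widehat V_v$ receives three classes of positive degree. In Type I, $\alpha_2$ and $\alpha_3$ have degree one, so $\alpha_2\alpha_3$ annihilates $\alpha_2$, $\alpha_3$ and itself. The only other possibility is $\alpha_2\alpha_3\alpha_1^2$, whose degree $2n-2$ exceeds $\dim\widehat V_v=n$.

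Each term $\alpha_{v,e}\otimes\alpha_{w,e}$ has a factor of degree one, so its square is zero. There are $3j$ such terms, and the integrand has $3j$ factors. A nonzero monomial therefore uses every edge of $\Gamma$ exactly once. So the nonzero monomials correspond to the isomorphisms $\Gamma'\to\Gamma$, and each has integral $\pm1$ by Lemma \ref{lem:vertex}(3). Relabeling $\Gamma'$ changes this integral and $[\Gamma']$ by the same sign. Their product is thus the same for all $|\Aut\Gamma|$ isomorphisms, and it equals $\pm[\Gamma]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bundle}]
Combine Propositions \ref{prop:handles} and \ref{prop:value}.
\end{proof}

\section{Construction of $k$-convex families}\label{sec:convex}

We call a compact domain $k$-convex if its boundary is. Suppose that the domain is locally $\{F\leq0\}$, with $dF\neq0$. Then the condition says that $\tr_\Pi\nabla^2F>0$ for every $k$-plane $\Pi$ tangent to the boundary. Here $\nabla^2$ is the Euclidean Hessian and $\tr_\Pi$ is the trace of its restriction to $\Pi$.

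\subsection{Attaching one handle}
A \emph{handle chart} of index $i$ on a domain $X\subset\bR^{n+1}$ is an embedding $\psi:D^i\times D^{n+1-i}\to\bR^{n+1}$ with $\psi^{-1}(X)=S^{i-1}\times D^{n+1-i}$. In its coordinates $(x,y)$, put $t=1-|x|$ and $r=|y|$. Consider a smooth curve in the $(r,t)$-plane with
\begin{equation}\label{eq:curve}
r'=-\cos\theta,\qquad t'=\sin\theta,
\end{equation}
where $\theta$ is nondecreasing from $0$ to $\pi/2$. We require that it start along $t=0$ and end along a line $r=\epsilon>0$. The part $R$ of $D^i\times D^{n+1-i}$ lying between this curve and the axes is a \emph{rounded handle}. The union $X\cup\psi(R)$ is a smooth domain.

The next lemma adapts the handle constructions of \cite{LM,Sha87} to families. The choice of curve is modeled on the bending argument of Gromov and Lawson \cite{GL}. We do not need the charts to be compatible with the metric.

\begin{Lemma}\label{lem:handle}
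Let $1\leq i<k\leq n$. Let $X_b$ be a smooth family of $k$-convex domains over a compact manifold, and let $\psi_b$ be a smooth family of handle charts of index $i$ on them. There is a rounded handle $R$ such that $X_b\cup\psi_b(R)$ is $k$-convex for all $b$.
\end{Lemma}

\begin{proof}
Regard $t$, $r$ and $y$ as functions on the image of $\psi_b$, and put
\[
\nu_\theta=\cos\theta\,dt+\sin\theta\,dr,\qquad\tau_\theta=\sin\theta\,dt-\cos\theta\,dr .
\]
We claim that there are constants $c,C,t_0>0$, independent of $b$, such that
\begin{equation}\label{eq:estimates}
\tr_\Pi\nabla^2t\geq c-C\sin\theta,\qquad\tr_\Pi\nabla^2r\geq\frac cr-C,\qquad\tr_\Pi\tau_\theta^2\leq C
\end{equation}
whenever $0\leq t\leq t_0$, $r>0$, $0\leq\theta\leq\pi/2$, and $\Pi\subset\ker\nu_\theta$ is a $k$-plane.

The covectors $dt$ and $dr$ are bounded and uniformly independent. This gives the third inequality, and it shows that $\ker\nu_\theta$ is within $O(\sin\theta)$ of $\ker dt$. The first inequality follows, because the level sets of $t$ are uniformly $k$-convex for small $t$.

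For the second, put $\sigma=y/r$. Then
\[
\nabla^2r=\frac qr+\sum_a\sigma_a\nabla^2y_a,\qquad\text{where }q=\sum_ady_a^2-\Big(\sum_a\sigma_ady_a\Big)^2 .
\]
The form $q$ is positive semidefinite, and its null space has dimension $i+1$. The covector $\nu_\theta$ is nonzero on this null space, so the null space meets $\ker\nu_\theta$ in dimension $i<k$. Hence $\tr_\Pi q>0$. If we treat $\sigma$ as an independent unit vector, the data $(b,x,y,\sigma,\theta,\Pi)$ range over a compact set. So $\tr_\Pi q$ has a positive lower bound, which proves (\ref{eq:estimates}). For $\theta=\pi/2$ this argument does not involve $dt$, and we choose the constants so that the second inequality then holds on the whole chart.

Let $F$ be the signed distance to the curve (\ref{eq:curve}) in the $(r,t)$-plane, positive outside the domain. Along the boundary, $dF=\nu_\theta$ and
\[
\nabla^2F=\cos\theta\,\nabla^2t+\sin\theta\,\nabla^2r-\theta'\,\tau_\theta^2 .
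\]
For $r\leq c/4C$ and $t\leq t_0$, the estimates (\ref{eq:estimates}) give
\[
\tr_\Pi\nabla^2F\geq\frac c2\Big(\cos\theta+\frac{\sin\theta}r\Big)-C\theta' .
\]
Put $\delta=c/5C$. It suffices to find a curve that bends only in this region and satisfies
\begin{equation}\label{eq:bend}
0\leq\theta'\leq2\delta\Big(\cos\theta+\frac{\sin\theta}r\Big).
\end{equation}
The remaining tube $r=\epsilon$ is then $k$-convex by the second inequality in (\ref{eq:estimates}).

Choose a positive $r_0<\min(1,c/4C,\delta t_0/2)$. Starting from $(r,t,\theta)=(r_0,0,0)$, solve (\ref{eq:curve}) together with
\[
\theta'=\delta\Big(\cos\theta+\frac{\sin\theta}r\Big).
\]
The quantity $r^\delta\sin\theta$ increases, so $r$ stays away from zero. Since $\theta'\geq\delta$, the angle reaches $\pi/2$ in finite time. Since $dt/d\theta\leq r_0/\delta$, this happens while $t<t_0$. Extend $\theta$ by the constants $0$ and $\pi/2$, and mollify it. A sufficiently fine mollification gives a smooth curve that satisfies (\ref{eq:bend}).
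\end{proof}

\subsection{Families of handlebodies}

\begin{Proposition}\label{prop:convex}
Let $B$ be a compact manifold and let $L$ be a finite disjoint union of circles. Suppose that $\Omega\to B$ is obtained from $B\times L\times D^n$ by successively attaching families of handles of index $1$ or $2$. Then every fiberwise embedding of $\Omega$ in $\bR^{n+1}$ is fiberwise isotopic to one whose images are all $3$-convex.
\end{Proposition}

\begin{proof}
Let $\Omega^0\subset\Omega^1\subset\cdots$ be the successive stages. The proof of the second inequality in (\ref{eq:estimates}), with $\theta=\pi/2$, applies to the radius function on $L\times D^n$. It shows that the images of $L\times\epsilon D^n$ are $3$-convex for small $\epsilon$. Shrink the factor $D^n$, and extend this to a family of ambient isotopies. After this step, $\Omega^0$ has $3$-convex fibers.

Suppose that $\Omega^l$ has $3$-convex fibers. The next handle gives a family of handle charts $\psi_b$. Let $R$ be given by Lemma \ref{lem:handle}. Shrinking the cocore and adjusting the rounding of the corner isotopes $\Omega_b^{l+1}$ onto $\Omega_b^l\cup\psi_b(R)$, smoothly in $b$. We extend this to a family of ambient isotopies and continue by induction.
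\end{proof}

\subsection{The base point}
To identify the component in which our families lie, we use an explicit model. In $\bR^2\times\bR^{n-1}$, let
\[
X_*=\{(|x|-1)^2+|y|^2\leq\tfrac1{16}\}.
\]
This tube and all thinner concentric tubes are $2$-convex. Define a handle chart of index $2$ on $X_*$ by
\[
\psi_*(x,y)=(h(|y|)\,x,\ y/8),\qquad h(r)=1-\tfrac18\sqrt{4-r^2}.
\]

\begin{Lemma}\label{lem:base}
If $X_*\cup\psi_*(R)$ is $3$-convex, then its boundary lies in the same path component of $\cM_n^3$ as the round sphere.
\end{Lemma}

\begin{proof}
The domain has the form $\{|y|\leq u(|x|)\}$, where $u(s)$ is defined for $0\leq s\leq5/4$. We have $u'\geq0$ for $s\leq1$ and $u''<0$ for $1\leq s<5/4$. Replace $u$ by $\lambda u$, and let $\lambda$ decrease from $1$. Along the rim $s=5/4$ the hypersurface stays strictly convex. Elsewhere its principal curvatures are, up to a common positive factor,
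\[
\frac1{\lambda^2u}\quad(n-2\text{ times}),\qquad-\frac{u'}s,\qquad-\frac{u''}{1+\lambda^2u'^2}.
\]
Where $u''\leq0$, none of these numbers decreases as $\lambda$ decreases. Where $u''>0$ we have $u'\geq0$, and the same holds after multiplying all of them by $\lambda^2$. So the domain stays $3$-convex.

Now put $g_\mu(x)=(1-\mu)\,u(|x|)^2+\mu\,(\tfrac{25}{16}-|x|^2)$ for $0\leq\mu\leq1$. This function is smooth on the disk $|x|\leq5/4$, positive inside, and has a simple zero on the boundary. The Hessian of $|y|^2-\lambda^2g_\mu(x)$ has the eigenvalue $2$ with multiplicity $n-1$, and two eigenvalues of size $O(\lambda^2)$. For small $\lambda$ its trace on every $3$-plane is positive. The domains $\{|y|^2\leq\lambda^2g_\mu(x)\}$ therefore give a $3$-convex path to an ellipsoid, which is joined to the round ball through ellipsoids.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

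\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\cM_n^3\subset\cM_n^k$, it suffices to treat $k=3$. Given $\Gamma$, let $\Omega\to S^{j(n-3)}$ be the bundle of Theorem \ref{thm:bundle}. By Lemma \ref{lem:BC}, it embeds fiberwise in $\bR^{n+1}$, and the boundaries give a map $f:S^{j(n-3)}\to\cM_n$ with
\[
\zeta_j(\rho_*[f])=c\,[\Gamma],\qquad c\neq0 .
\]
This value depends only on the free homotopy class of $f$, since $\BDiff_\partial(D^n)$ is an H-space. By Proposition \ref{prop:convex}, the map $f$ is homotopic to a map into $\cM_n^3$.

It remains to place this map in the component of the round sphere. Any two orientation-preserving embeddings of $D^{n+1}$ in $\bR^{n+1}$ are isotopic. So we may assume at the start that, over the base point, the solid tube and its handle are $(X_*,\psi_*)$, and that the concentric subtubes are round. The first step in the proof of Proposition \ref{prop:convex} produces a family of pairs $(X_b,\psi_b)$ with every $X_b$ $3$-convex. Over the base point, the shrinking passes only through $3$-convex tubes. Inserting this path at the base point, we may assume that the pair there is again $(X_*,\psi_*)$. Now apply Lemma \ref{lem:handle}. By Lemma \ref{lem:base}, the resulting family lies in the component of the round sphere.

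The classes $[\Gamma]$ span $\cA_j$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Parts (1) and (2) follow from Theorem \ref{thm:main} and the facts about $\cA_j$ stated after it.

For (3), choose graphs that form a basis of $\cA_j$ for each $j\geq2$. The boundaries of the corresponding bundles $\Omega$ give linearly independent elements of $\pi_*(\BDiff_\partial(D^n))\otimes\bQ$. By Theorem \ref{thm:MM}, these generate a free graded-commutative subalgebra of the rational homology.

A monomial in these generators is represented by the boundary of a bundle over a product of spheres. This bundle is the fiberwise boundary connected sum of the corresponding bundles $\Omega$, formed inside their trivialized disks $D_-$. It is obtained from disjoint copies of $S^1\times D^n$ by attaching handles of index $1$ and $2$. By Lemma \ref{lem:BC} and Proposition \ref{prop:convex}, the monomial comes from $H_*(\cM_n^3;\bQ)$.

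The generator for $j=2$ has even degree $2n-6$, so all its powers are nonzero. Hence $\cM_n^k$ has nonzero homology in arbitrarily large degrees.
\end{proof}

\end{document}
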